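\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CCS}{\mathrm{CCS}}
\newcommand{\EFS}{\mathrm{EFS}}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}

\title{Sharp Approximation Bounds for the\\ Cake-Cutting and Envy-Free Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well the cake-cutting share and its envy-based relatives can be approximated when $m$ divisible items are allocated among $n$ agents with linear valuations. Bai, Munagala, Shen and Zhang introduced these shares. They showed that the worst-case approximation factor is $\Theta(\sqrt n)$ and that, for the cake-cutting share, it lies between $\Omega(\sqrt m)$ and $O(m^{2/3})$. We prove that the cake-cutting share can always be approximated within $\frac12\sqrt d+2$, where $d\le\min(n,m)$ is the rank of the valuation matrix. This closes their gap, and the constant $\frac12$ is optimal in both $n$ and $m$. For each of the three shares we also find the exact worst-case factor for every number of agents. The dependence on the number of items separates the shares: the factor is $(\frac12+o(1))\sqrt m$ for the cake-cutting share, $\Theta(m^{3/4})$ for the share defined by fully envy-free allocations, and exactly $m$ for the envy-free share.
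\end{abstract}

\section{Introduction}
A fair share is a utility level to which an agent is entitled. For divisible goods the standard choice is the proportional share~\cite{Steinhaus}, a $1/n$ fraction of the agent's value for everything. All agents can receive it at once, but it does not reflect how much competition an agent faces. It is the same whether her favorite items are wanted by everybody or by nobody else. Bai, Munagala, Shen and Zhang~\cite{BMSZ} proposed larger shares that do reflect competition, and asked what fraction of them can be guaranteed to all agents together.

\subsection{Three Fair Shares}
In each of the shares of~\cite{BMSZ}, agent $i$ proposes an allocation with full knowledge of the valuations. Her share is the highest utility she can obtain from a proposal that the others accept. The shares differ in the rule for acceptance.
\begin{itemize}
\item For the \emph{cake-cutting share} $\CCS_i$, every other agent must regard $i$'s bundle as a worst bundle.
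\item For the share $\EF_i$, no other agent may envy anybody.
\item For the \emph{envy-free share} $\EFS_i$, no other agent may envy $i$.
\end{itemize}
These satisfy $\CCS_i\le\EF_i\le\EFS_i$, and all are at least the proportional share.

\subsection{Approximating the Shares}
For a share $S$, let $\alpha_S(n,m)$ be the least $\alpha$ such that every instance with $n$ agents and $m$ items has an allocation giving each agent $i$ utility at least $S_i/\alpha$. We write $\alpha_S(n,\cdot)$ and $\alpha_S(\cdot,m)$ for the suprema over the omitted parameter.

The main result of~\cite{BMSZ} is that $\alpha_S(n,\cdot)=\Theta(\sqrt n)$ for all three shares. Its proof gives an upper bound of $2\sqrt n+1$ and a lower bound of about $\frac12\sqrt n$. In terms of items, that paper places $\alpha_\CCS(\cdot,m)$ between $\Omega(\sqrt m)$ and $O(m^{2/3})$, and gives no upper bound for the other two shares. We know of no later improvement.

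\subsection{Our Results}
Our main theorem improves both upper bounds for the cake-cutting share.

\begin{theorem}[Proved in Section~\ref{sec:ub}]\label{thm:ub}
If the valuation matrix has rank $d$, then some allocation gives every agent $i$ utility at least $\CCS_i/(\frac12\sqrt d+2)$. In particular,
\[
\alpha_\CCS(n,m)\le\tfrac12\sqrt{\min(n,m)}+2 .
\]
\end{theorem}

The best allocation for a given instance is the solution of a linear program~\cite{BMSZ}, so this guarantee can be met in polynomial time. The leading constant cannot be lowered.

\begin{theorem}[Proved in Section~\ref{sec:lb}]\label{thm:lb}
We have $\alpha_\CCS(\cdot,m)\ge\frac12\sqrt m-O(m^{1/40})$, and hence $\alpha_\CCS(\cdot,m)=(\frac12+o(1))\sqrt m$. If $m=q^2+q+2$ for a prime power $q$, then $\alpha_\CCS(\cdot,m)\ge\frac12\sqrt m$.
\end{theorem}

When only the number of agents is fixed, we replace $\Theta(\sqrt n)$ by exact formulas.

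\begin{theorem}[Proved in Section~\ref{sec:exact}]\label{thm:exact}
For $n\ge2$ and $s=\lfloor\sqrt n\rfloor$,
\[
\alpha_\EF(n,\cdot)=\alpha_\EFS(n,\cdot)=s+\frac{n-s^2}{2s+1}\le\sqrt n .
\]
For $n\ge3$,
\[
\alpha_\CCS(n,\cdot)=\max_{a\in\{2,\dots,n\}}\Big(\frac1a+\frac{a-1}{n-1}-\frac1n\Big)^{-1}=\frac{\sqrt n+1}{2}+O(n^{-1/2}).
\]
For $n=2$ the three shares coincide, and the factor is $4/3$.
\end{theorem}

Thus $\EF$ and $\EFS$ behave identically as functions of $n$. As functions of $m$, the three shares have three different exponents.

\begin{theorem}[Proved in Section~\ref{sec:ef}]\label{thm:ef}
Uniformly over $n$ and $m$,
\[
\alpha_\EF(n,m)=\Theta\big(\min(\sqrt n,\,m^{3/4})\big)
\qquad\text{and}\qquad
\alpha_\EFS(n,m)=\Theta\big(\min(\sqrt n,\,m)\big).
\]
Moreover, $\alpha_\EFS(\cdot,m)=m$ for every $m$.
\end{theorem}

The joint dependence is more delicate for the cake-cutting share, because it is not monotone in $n$. The factor returns to $O(1)$ when there are exponentially many agents.

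\begin{theorem}[Proved in Section~\ref{sec:joint}]\label{thm:joint}
The following hold for $n,m\ge2$.
\begin{enumerate}
\item[(a)] If $n\le m$, then $\alpha_\CCS(n,m)=(\frac12+o(1))\sqrt n$ as $n\to\infty$.
\item[(b)] If $m\le n\le m^D$ for a fixed integer $D$, then $\alpha_\CCS(n,m)=\Theta(\sqrt m)$.
\item[(c)] For all $n\ge m$, the factor $\alpha_\CCS(n,m)$ is $\Omega(\sqrt h)$ and $O(\sqrt{h\log h})$, where $h=2+m/\log n$.
\end{enumerate}
\end{theorem}

We do not close the gap in part~(c). Section~\ref{sec:joint} ties it in both directions to a packing problem for nearly orthogonal vectors.

\paragraph{Techniques.}
We work with the \emph{envy matrix}, whose $(i,j)$ entry is agent $j$'s value for the bundle that agent $i$ proposes for herself. Its trace is the sum of the shares and its rank is at most $d$. Each acceptance rule restricts its off-diagonal entries. For $\CCS$ each entry is bounded, for $\EFS$ the row sums are bounded, and for $\EF$ we prove a weighted bound on the sum of squares. This accounts for the three exponents. The constant $\frac12$ needs a further idea, since the diagonal entries may be very unequal. We weight them by the diagonal of the projection onto the row space, and control them item by item.

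\subsection{Related Work}
\paragraph{Fair Shares.}
The closest work is~\cite{BMSZ}. From it we take the definitions, the reduction to a welfare inequality, and two kinds of hard instances. One is a projective plane together with commonly valued items, a construction which that paper credits to Alon. The other has an item for each set of agents of a given size. The upper bound for $\EFS$ in Theorem~\ref{thm:exact} can be read as an optimized form of their dual fitting. Shares that depend only on an agent's own valuation are studied in~\cite{Budish,BF}. The rate $\Theta(\sqrt n)$ also occurs for the price of fairness~\cite{BFT,CKKK}, whose dependence on the number of indivisible items is considered in~\cite{Kurz}.

\paragraph{Rank Bounds and Codes.}
Comparing the trace of a low-rank matrix with its Frobenius norm is a classical method; see Welch~\cite{Welch} and Alon~\cite{Alon}. Our estimate for a weighted sum of the entries of a projection is modeled on bounds for projection constants~\cite{KLL,DL}. The weights in Section~\ref{sec:ef} come from the optimality condition behind proportional fairness~\cite{KMT} and Lozanovskii's factorization~\cite{Loz}. Section~\ref{sec:joint} uses the set systems of Kautz and Singleton~\cite{KS} and standard random codes; see~\cite{NNW} for their relation to nearly orthogonal vectors.

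\section{Preliminaries}
An instance has $n\ge2$ agents, $m$ items and a nonzero matrix $V=(v_{ik})\in\R_{\ge0}^{n\times m}$. A bundle is a vector $x\in[0,1]^m$, and agent $i$ values it at $u_i(x)=\sum_kv_{ik}x_k$. An allocation is a tuple of bundles $(A_1,\dots,A_n)$ with $\sum_iA_i(k)\le1$ for each item $k$. We write
\[
t_i=\sum_kv_{ik},\qquad \bar t=\frac1n\sum_it_i,\qquad p_k=\max_iv_{ik},\qquad W_k=\sum_iv_{ik},\qquad \SW=\sum_kp_k .
\]
Thus $\SW$ is the largest total utility of an allocation.

\paragraph{The Shares.}
The share of agent $i$ is the maximum of $u_i(A_i)$ over allocations such that, for all $j\ne i$ and all $l$,
\[
\CCS:\ u_j(A_i)\le u_j(A_l);\qquad
\EF:\ u_j(A_l)\le u_j(A_j);\qquad
\EFS:\ u_j(A_i)\le u_j(A_j).
\]
As observed in~\cite{BMSZ}, a bundle $x$ can serve as $A_i$ in the definition of $\CCS_i$ if and only if
\begin{equation}\label{eq:ccs}
u_j(x)\le t_j/n\qquad\text{for all }j\ne i.
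\end{equation}
Necessity follows by summing over $l$. For sufficiency, divide what remains equally among the other agents. That allocation also meets the $\EF$ condition, so $t_i/n\le\CCS_i\le\EF_i\le\EFS_i$.

Instances with identical agents show that $\alpha_S(n,m)\ge1$. Adding an item that nobody values changes no share. Adding a \emph{null} agent, one who values nothing, changes no $\EF$ or $\EFS$ share. So all three factors are nondecreasing in $m$, and $\alpha_\EF$ and $\alpha_\EFS$ are nondecreasing in $n$.

\paragraph{Reduction to Welfare.}
Fix a share $S$ and let $T=\sum_iS_i$. A \emph{rescaling} multiplies each row of $V$ by a positive number; it preserves $n$, $m$ and the rank. The next lemma is the duality step of~\cite{BMSZ}, stated for a single instance.

\begin{lemma}\label{lem:dual}
If some allocation gives each agent $i$ at least $S_i/\lambda$, then $T\le\lambda\cdot\SW$. Conversely, if $T\le\lambda\cdot\SW$ holds for every rescaling of an instance, then the instance has such an allocation.
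\end{lemma}
\begin{proof}
For the first claim, add up the utilities. For the second, consider the vectors in $\R^n$ that are dominated by the utility vector of some allocation. They form a closed, convex, downward closed set. If $(S_i/\lambda)_i$ lies outside it, separation gives weights $\gamma_i\ge0$ with $\sum_i\gamma_iS_i>\lambda\sum_k\max_i\gamma_iv_{ik}$. By continuity we may take all $\gamma_i>0$. Rescaling by these weights preserves the acceptance conditions and multiplies $S_i$ by $\gamma_i$, which contradicts the hypothesis.
\end{proof}

All our proofs therefore estimate $T/\SW$. In upper bounds we discard items with $p_k=0$ and normalize so that $\SW=1$. Then every $t_i$ is at most $1$, and so is the total utility of any allocation.

\paragraph{The Envy Matrix.}
For each $i$, fix an allocation attaining $S_i$, and let $x_i=(x_{ik})_k$ be the bundle of $i$ in it. Define
\[
B_{ij}=u_j(x_i)=\sum_kx_{ik}v_{jk}.
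\]
This matrix is nonnegative, has trace $T$, and has rank at most that of $V$.

\section{Upper Bound: Proof of Theorem~\ref{thm:ub}}\label{sec:ub}
We show that $T\le\frac12\sqrt d+2$ for the cake-cutting share. Null agents have share zero, so sums over agents in this section run over those with $t_i>0$. The letter $n$ still counts all agents.

\paragraph{Step 1: Writing the Trace with a Projection.}
Let $s_j=\sqrt{t_j}$, so that $\|s\|^2=n\bar t$. Put $C_{ij}=(s_i/s_j)B_{ij}$. By~\eqref{eq:ccs},
\begin{equation}\label{eq:entry}
0\le C_{ij}\le s_is_j/n\qquad(i\ne j).
\end{equation}
The $m$ vectors $(v_{jk}/s_j)_j$ span a space of dimension $d$. Let $P$ be the orthogonal projection onto it, and let $\ell_i=P_{ii}$. Then $0\le\ell_i\le1$, $\sum_i\ell_i=d$ and $\sum_{i,j}P_{ij}^2=d$. Every row of $C$ lies in this space, so $CP=C$ and
\begin{equation}\label{eq:trace}
T=\tr(CP)=\sum_i\ell_iB_{ii}+\sum_{i\ne j}P_{ij}C_{ij}.
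\end{equation}

\paragraph{Step 2: The Diagonal Terms.}
For each item define $\delta_k=p_k^{-1}\sum_i\ell_iv_{ik}x_{ik}$. The first sum in~\eqref{eq:trace} equals $\sum_kp_k\delta_k$. A large $\delta_k$ forces large off-diagonal entries. Indeed, Cauchy--Schwarz and the bound $v_{ik}x_{ik}\le p_k$ give
\[
\sum_{i,j}\ell_i\ell_jC_{ij}
=\sum_k\Big(\sum_i\ell_is_ix_{ik}\Big)\Big(\sum_j\frac{\ell_jv_{jk}}{s_j}\Big)
\ge\sum_k\Big(\sum_i\ell_i\sqrt{v_{ik}x_{ik}}\Big)^2
\ge\sum_kp_k\delta_k^2 .
\]
The terms with $i=j$ contribute at most $\sum_kp_k\delta_k$. Hence
\begin{equation}\label{eq:diag}
\sum_{i\ne j}\ell_i\ell_jC_{ij}\ge\sum_kp_k(\delta_k^2-\delta_k).
\end{equation}
Set $\beta=1/(2\sqrt d)$. Define $Y_{ij}=P_{ij}+\beta\ell_i\ell_j$ for $i\ne j$, and $Y_{ii}=0$. Combining~\eqref{eq:trace} with $\beta$ times~\eqref{eq:diag}, we obtain
\begin{equation}\label{eq:split}
T\le\sum_kp_k\big((1+\beta)\delta_k-\beta\delta_k^2\big)+\sum_{i,j}Y_{ij}C_{ij}.
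\end{equation}

\paragraph{Step 3: The Off-Diagonal Terms.}
Since $C$ is nonnegative, only the positive entries of $Y$ matter in~\eqref{eq:split}. This is the source of the factor $\frac12$.

\begin{lemma}\label{lem:off}
We have $\sum_{i,j}Y_{ij}C_{ij}\le\Gamma\,\bar t$, where $\Gamma=\frac12\sqrt d+\frac58$.
\end{lemma}
\begin{proof}
The positive part of $Y_{ij}$ is $(Y_{ij}+|Y_{ij}|)/2$. So~\eqref{eq:entry} and Cauchy--Schwarz give
\begin{equation}\label{eq:pos}
\sum_{i,j}Y_{ij}C_{ij}\le\frac1{2n}\Big(s^\top Ys+\|s\|^2\|Y\|_F\Big).
\end{equation}
Write $\|\ell\|^2=\zeta d$, where $0<\zeta\le1$. The diagonal of $P+\beta\ell\ell^\top$ is nonnegative, so
\[
s^\top Ys\le s^\top Ps+\beta\langle\ell,s\rangle^2\le\|s\|^2\big(1+\tfrac12\zeta\sqrt d\big).
\]
Next, $\ell^\top P\ell\le\zeta d$, and $\sum_i\ell_i^3\ge(\sum_i\ell_i^2)^2/\sum_i\ell_i=\zeta^2d$. Therefore
\begin{align*}
\|Y\|_F^2&=\sum_{i\ne j}P_{ij}^2+2\beta\sum_{i\ne j}P_{ij}\ell_i\ell_j+\beta^2\sum_{i\ne j}\ell_i^2\ell_j^2\\
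&\le(d-\zeta d)+2\beta(\zeta d-\zeta^2d)+\beta^2\zeta^2d^2\\
&=d(1-\zeta/2)^2+\sqrt d\,\zeta(1-\zeta).
\end{align*}
Since $\zeta(1-\zeta)\le\frac14$ and $1-\zeta/2\ge\frac12$, it follows that $\|Y\|_F\le\sqrt d\,(1-\zeta/2)+\frac14$. When both estimates are substituted in~\eqref{eq:pos}, the terms in $\zeta$ cancel. The result is $\frac12\bar t\,(\sqrt d+\frac54)=\Gamma\bar t$.
\end{proof}

\paragraph{Step 4: Charging to Items.}
Each of the two sums in~\eqref{eq:split} can be about $\frac12\sqrt d$. However, the first comes from items that few agents value, and the second from items that many agents value. To use this, define the \emph{popularity} of item $k$ as
\[
\rho_k=\frac{W_k-p_k}{(n-1)p_k}\in[0,1],\qquad\text{so that}\qquad
\bar t=\sum_kp_k\,\frac{1+(n-1)\rho_k}{n}.
\]
For each $i$ we have $\ell_iv_{ik}\le p_k$ and $(n-1)p_k\rho_k\le\sum_{j\ne i}v_{jk}$. With~\eqref{eq:ccs}, this gives
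\[
\sum_kp_k\rho_k\delta_k\le\sum_i\sum_kp_k\rho_kx_{ik}\le\frac1{n-1}\sum_{i\ne j}B_{ij}\le\bar t .
\]
Add the nonnegative quantity $\bar t-\sum_kp_k\rho_k\delta_k$ to the right side of~\eqref{eq:split}, and apply Lemma~\ref{lem:off}. Then
\[
T\le\sum_kp_k\big((1+\beta-\rho_k)\delta_k-\beta\delta_k^2\big)+(\Gamma+1)\bar t\le\sum_kp_k\,\phi(\rho_k),
\]
where maximizing each quadratic over $\delta_k$ yields
\[
\phi(\rho)=\frac{(1+\beta-\rho)^2}{4\beta}+(\Gamma+1)\frac{1+(n-1)\rho}{n}.
\]
The function $\phi$ is convex, so its maximum on $[0,1]$ is at an endpoint. Using $\beta\le\frac12$ and $n\ge\max(2,d)$,
\begin{align*}
\phi(1)&=\frac\beta4+\Gamma+1\le\frac{\sqrt d}2+\frac74,\\
\phi(0)&=\frac{\sqrt d}2+\frac12+\frac\beta4+\frac{\sqrt d}{2n}+\frac{13}{8n}
\le\frac{\sqrt d}2+\frac58+\frac1{2\sqrt2}+\frac{13}{16}<\frac{\sqrt d}2+2 .
\end{align*}
As $\sum_kp_k=1$, we conclude that $T\le\frac12\sqrt d+2$. Lemma~\ref{lem:dual} now gives Theorem~\ref{thm:ub}.\qed

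\section{Lower Bound: Proof of Theorem~\ref{thm:lb}}\label{sec:lb}
The projective plane instance of~\cite{BMSZ} spends about half of its items on goods that everybody values. We merge these into one item. The same construction then works for any family of vectors with small inner products.

\begin{lemma}\label{lem:code}
Let $w_1,\dots,w_N\in[0,1]^{m-1}$ satisfy $\langle w_i,w_j\rangle\le\tau$ for $i\ne j$, where $\tau>0$. Then for every $n\ge N$,
\[
\alpha_\CCS(n,m)\ge\frac{\sum_i\|w_i\|^2}{n\tau+m-1}.
\]
\end{lemma}
\begin{proof}
Give agent $i\le N$ the valuation $(w_i,n\tau)$, and make the other agents null. The bundle $(w_i,0)$ is worth at most $\tau\le t_j/n$ to every other non-null agent $j$. Hence $\CCS_i\ge\|w_i\|^2$ by~\eqref{eq:ccs}. Also $\SW\le n\tau+m-1$. Apply Lemma~\ref{lem:dual}.
\end{proof}

Let $\mu=m-1$, and let $q$ be a prime power with $n=q^2+q+1\ge\mu$. Choose $\mu$ points of the projective plane of order $q$. Let $w_1,\dots,w_n$ be the incidence vectors of the lines, restricted to these points. Each point is on $q+1$ lines, and two lines meet once. Lemma~\ref{lem:code} with $\tau=1$ gives
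\[
\alpha_\CCS(\cdot,m)\ge\frac{\mu(q+1)}{n+\mu}.
\]
If $\mu=n$, this equals $(q+1)/2\ge\frac12\sqrt m$. In general, $q+1\ge\sqrt n$ shows that it is at least
\[
\frac{\sqrt\mu}2\Big(1-\frac{(\sqrt n-\sqrt\mu)^2}{n+\mu}\Big)\ge\frac{\sqrt\mu}2-\frac{(\sqrt n-\sqrt\mu)^2}{4\sqrt\mu}.
\]
Baker, Harman and Pintz~\cite{BHP} proved that $[x-x^{21/40},x]$ contains a prime for all large $x$. So the least prime $q\ge\sqrt\mu$ gives $\sqrt n-\sqrt\mu=O(m^{21/80})$. The error term is then $O(m^{1/40})$, which proves Theorem~\ref{thm:lb}.\qed

\section{The Exact Value of $\alpha(n,\cdot)$: Proof of Theorem~\ref{thm:exact}}\label{sec:exact}
Both upper bounds sum an inequality over the items. Each inequality concerns vectors $v,x\in[0,1]^n$ and is affine in every coordinate separately. It therefore suffices to check it for $v,x\in\{0,1\}^n$. In that case $a=\langle v,x\rangle$ is an integer, and $\|v\|_1,\|x\|_1\ge a$.

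\subsection{The Shares $\EF$ and $\EFS$}
\paragraph{Upper Bound.}
Consider $\EFS$. In the allocation proposed by $i$, each agent $j$ has utility at least $B_{ij}$. Hence
\begin{equation}\label{eq:row}
\sum_jB_{ij}\le1\qquad\text{for every }i.
\end{equation}
For all $v,x\in[0,1]^n$ we have
\[
\|v\|_1\|x\|_1\ge(2s+1)\langle v,x\rangle-s(s+1),
\]
because $(a-s)(a-s-1)\ge0$ for integers $a$. Apply this to $v=(v_{ik}/p_k)_i$ and $x=(x_{ik})_i$, multiply by $p_k$, and sum over $k$. We get
\[
n\ge\sum_{i,j}B_{ij}\ge(2s+1)T-s(s+1).
\]
So $T\le\sigma$, where $\sigma=s+(n-s^2)/(2s+1)$. Concavity of the square root gives $\sigma\le\sqrt n$.

\paragraph{Lower Bound.}
Let $R\subseteq[n]$ be a random set with $|R|\in\{s,s+1\}$ and $\E|R|^2=n$, uniformly distributed given its size. Taking expectations in $(|R|-s)(|R|-s-1)=0$ shows that $\E|R|=\sigma$. Create an item for each possible value of $R$. It is worth the probability of that value to its members, and nothing to other agents. Then $\SW=1$.

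Agent $i$ takes all the items she values, which gives her $\sigma/n$. She splits each remaining item equally among its members. By symmetry, every $j\ne i$ has
\[
u_j(A_j)=\frac{1-\sigma/n}{n-1}=\frac{\E[|R|(|R|-1)]}{n(n-1)}=u_j(A_i).
\]
For $l\ne i$, agent $l$ has the highest value for everything in $A_l$, so $u_j(A_l)\le u_l(A_l)=u_j(A_j)$. Thus $\EF_i\ge\sigma/n$ for all $i$, and $\alpha_\EF(n,\cdot)\ge\sigma$.

For $n=2$ the three acceptance conditions are the same, and $\sigma=4/3$.

\subsection{The Cake-Cutting Share}
Let $n\ge3$. Put $\psi(a)=\frac1a+\frac{a-1}{n-1}-\frac1n$, and let $1/\lambda$ be the minimum of $\psi$ on $\{2,\dots,n\}$. Since $\psi(1)\ge\psi(2)$, this is also the minimum on $\{1,\dots,n\}$.

\paragraph{Upper Bound.}
We claim that all $v,x\in[0,1]^n$ satisfy
\[
\langle v,x\rangle+\frac\lambda n\|v\|_1-\frac\lambda{n-1}\sum_{i\ne j}x_iv_j\le\lambda .
\]
For binary vectors with $a=0$ this is clear. For $a\ge1$, the left side is at most
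\[
a+\frac\lambda n\|v\|_1-\frac{\lambda a}{n-1}(\|v\|_1-1).
\]
This expression decreases in $\|v\|_1$. At $\|v\|_1=a$ it equals $\lambda+a(1-\lambda\psi(a))\le\lambda$, proving the claim. Summing over the items as before gives
\[
T+\lambda\bar t-\frac\lambda{n-1}\sum_{i\ne j}B_{ij}\le\lambda .
\]
By~\eqref{eq:ccs} we have $\sum_{i\ne j}B_{ij}\le(n-1)\bar t$, so $T\le\lambda$.

\paragraph{Lower Bound.}
Let $a\ge2$ minimize $\psi$, and put $\mu=1/(a\psi(a))=\lambda/a$. Note that $0<\mu\le1$. For each $a$-set of agents, create an item worth $\mu/\binom na$ to its members only. Add one item worth $1-\mu$ to everybody. Then $\SW=1$. Let $x$ consist of the items of all $a$-sets containing $i$. For $j\ne i$, the choice of $\mu$ gives
\[
u_j(x)=\frac{\mu a(a-1)}{n(n-1)}=\frac1n\Big(\frac{\mu a}n+1-\mu\Big)=\frac{t_j}n .
\]
So $\CCS_i\ge\mu a/n$ for all $i$, and $T\ge\lambda$.

Finally, $\psi$ is minimized within distance one of $\sqrt{n-1}$. Hence $1/\lambda=2n^{-1/2}-2n^{-1}+O(n^{-3/2})$, which gives the stated expansion.\qed

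\section{Item Bounds for $\EF$ and $\EFS$: Proof of Theorem~\ref{thm:ef}}\label{sec:ef}
Theorem~\ref{thm:exact} bounds both factors by $\sqrt n$. It remains to give upper bounds in terms of $m$, and matching instances.

\subsection{Upper Bound for $\EF$}
We may delete null agents. The key fact is that, for suitable weights, the utilities in an acceptable proposal have a small second moment. The same weights must serve for all proposals.

\begin{lemma}\label{lem:moment}
There are weights $c_j>0$ with $\sum_jc_j\le2$ such that, for every $i$, every allocation meeting the conditions for $\EF_i$ satisfies
\[
\sum_j\frac{u_j(A_j)^2}{c_j}\le4\sqrt m .
\]
\end{lemma}
\begin{proof}
We first choose the weights. For $y\in\R^m_{\ge0}$ let $F(y)=\sum_j\max_kv_{jk}y_k$. This function is convex and positively homogeneous, and $F(y)\ge p_ky_k$ for all $k$. So the set $\{y\ge0:F(y)\le1\}$ is compact and convex, and it contains a positive vector. Let $z>0$ maximize $\sum_kp_k\log z_k$ on this set. The derivative at $z$ in the direction of $y/F(y)$ is nonpositive. Since $\sum_kp_k=1$, this says that
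\begin{equation}\label{eq:pf}
\sum_kp_k\,\frac{y_k}{z_k}\le F(y)\qquad\text{for all }y\ge0 .
\end{equation}
Call item $k$ \emph{common} if $W_kz_k\ge m^{-1/2}$, and \emph{rare} otherwise. Put
\[
c_j'=\max_kv_{jk}z_k,\qquad c_j''=\frac1{\sqrt m}\sum_{k\text{ rare}}v_{jk}z_k,\qquad c_j=c_j'+c_j''.
\]
Then $c_j>0$ and $\sum_jc_j'=F(z)\le1$. Also $\sum_jc_j''=m^{-1/2}\sum_{k\text{ rare}}W_kz_k\le1$.

Now fix an allocation meeting the conditions for $\EF_i$. Let $U_j=u_j(A_j)$ and $y_k=\max_jA_j(k)$. No agent other than $i$ is envious, and $t_i\le1$. Hence $\sum_l\max_ju_l(A_j)\le2$, which implies
\begin{equation}\label{eq:two}
\sum_kW_kA_j(k)\le2\quad\text{for every }j,\qquad\text{and}\qquad F(y)\le2 .
\end{equation}
Write $U_j=U_j'+U_j''$ for the contributions of common and rare items. For common $k$ we have $v_{jk}\le c_j'/z_k\le\sqrt m\,c_j'W_k$. So~\eqref{eq:two} gives $U_j'\le2\sqrt m\,c_j'$, and therefore
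\[
(U_j')^2\le\sqrt m\,c_j'\cdot2U_j .
\]
For the rare items, Cauchy--Schwarz gives
\[
(U_j'')^2\le\sqrt m\,c_j''\cdot R_j,\qquad\text{where }R_j=\sum_k\frac{v_{jk}A_j(k)^2}{z_k}.
\]
One more application of Cauchy--Schwarz yields $U_j^2\le\sqrt m\,c_j(2U_j+R_j)$. We know that $\sum_jU_j\le1$. By the supply constraints, \eqref{eq:pf} and~\eqref{eq:two},
\[
\sum_jR_j\le\sum_kp_k\frac{y_k}{z_k}\sum_jA_j(k)\le F(y)\le2 .
\]
Summing over $j$ proves the lemma.
\end{proof}

Let $C_{ij}=\sqrt{c_i/c_j}\,B_{ij}$. This matrix has trace $T$ and rank at most $m$. If $P$ projects onto its row space, then $T=\tr(CP)\le\sqrt m\,\|C\|_F$. The entry $B_{ij}$ is at most the utility of $j$ in the proposal of $i$. So Lemma~\ref{lem:moment} gives
\[
T^2\le m\sum_ic_i\sum_j\frac{B_{ij}^2}{c_j}\le8m^{3/2}.
\]
Hence $\alpha_\EF(\cdot,m)\le\sqrt8\,m^{3/4}$.

\subsection{Lower Bound for $\EF$}
Our instance has two kinds of items. The proposer takes items of the first kind. She compensates her competitors with items of the second kind, in bundles so scattered that nobody else envies them.

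Let $Q\ge2$ be a power of two, and fix $\omega\in\F_{Q^2}\setminus\F_Q$. Let $\Pi$ be the set of $Q^3$ polynomials over $\F_Q$ of degree at most $2$. The agents are the $Q^6$ pairs $(f,g)\in\Pi^2$. All values are $0$ or $1$.
\begin{itemize}
\item The \emph{primary} items are the pairs $(\tau,h)\in\F_Q\times\Pi$. Agent $(f,g)$ values $(\tau,h)$ when $h=f+\tau g$. Each agent values $Q$ primary items, and two agents have at most one in common.
\item The \emph{secondary} items are the pairs $(z,y)\in(\F_{Q^2}\setminus\F_Q)\times\F_{Q^2}$. Agent $(f,g)$ values $(z,y)$ when $y=f(z)+\omega g(z)$. Each agent values $Q^2-Q\ge Q^2/2$ secondary items. Two agents have at most two in common, since their polynomials $f+\omega g$ are distinct.
\end{itemize}
There are at most $2Q^4$ items, so $\SW\le2Q^4$.

An agent values both $(\tau,h)$ and $(z,y)$ exactly when
\[
f=h-\tau g\qquad\text{and}\qquad(\omega-\tau)g(z)=y-h(z).
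\]
As $z\notin\F_Q$, evaluation at $z$ is an $\F_Q$-linear surjection from $\Pi$ to $\F_{Q^2}$. So exactly $Q$ agents value both items. Summing over $h$ for a fixed $\tau$ shows that each secondary item is valued by $Q^4$ agents.

Fix an agent $i$. Call another agent a \emph{rival} if he values one of her primary items, and a \emph{bystander} otherwise. Agent $i$ proposes the following allocation.
\begin{enumerate}
\item She takes $1/16$ of each primary item that she values.
\item Each rival receives $1/(8Q^2)$ of each secondary item that he values.
\item Each bystander receives $1/(2Q^4)$ of each secondary item that he values.
\end{enumerate}
A secondary item is valued by at most $Q\cdot Q$ rivals, so at most $\frac18+\frac12$ of it is used.

Since $1/(2Q^4)\le1/(8Q^2)$, every agent values the bundle of any other rival or bystander at most at $1/(4Q^2)$. A rival has utility at least $1/16\ge1/(4Q^2)$, and values $A_i$ at $1/16$. A bystander has utility at least $1/(4Q^2)$, and values $A_i$ at zero. So the proposal is accepted and $\EF_i\ge Q/16$. It follows that $T/\SW\ge Q^3/32$.

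Given $n$ and $m$, take the largest such $Q$ with $Q^6\le n$ and $2Q^4\le m$, and use monotonicity. This gives $\alpha_\EF(n,m)=\Omega(\min(\sqrt n,m^{3/4}))$. If there is no such $Q$, the bound follows from $\alpha_\EF\ge1$.

\subsection{Bounds for $\EFS$}
\paragraph{Upper Bound.}
By~\eqref{eq:row}, every eigenvalue of the nonnegative matrix $B$ has modulus at most $1$. At most $m$ eigenvalues are nonzero, so $T=\tr B\le m$.

\paragraph{Lower Bound for All $n$ and $m$.}
Place $r^2$ agents in an $r\times r$ grid, with one item for each row and each column. An agent values her own row and column at $1$, and nothing else. Agent $i$ takes both of her items. Each other agent in her row receives his own column, and each other agent in her column receives his own row. Nobody envies $i$, so $T\ge2r^2$ while $\SW=2r$. Hence $\alpha_\EFS(n,m)\ge\min(\lfloor\sqrt n\rfloor,\lfloor m/2\rfloor)$.

\paragraph{The Exact Value of $\alpha_\EFS(\cdot,m)$.}
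Take $m-1$ groups of $g$ agents, and $H$ additional agents. Everybody values item $m$ at $g$. The members of group $k$ also value item $k$ at $1$, and all other values are zero. A member of group $k$ can take item $k$ and give $1/g$ of item $m$ to each other member of her group. So her share is at least $1$. Each additional agent has share at least $g/n$, where $n=(m-1)g+H$. Therefore
\[
\frac T{\SW}\ge\frac{(m-1)g+Hg/n}{g+m-1}.
\]
The right side tends to $m$ as first $H$ and then $g$ tend to infinity. This completes the proof of Theorem~\ref{thm:ef}.\qed

\section{$\alpha(n,m)$ for the Cake-Cutting Share: Proof of Theorem~\ref{thm:joint}}\label{sec:joint}
\subsection{Lower Bounds}
For (a), let $q$ be the largest prime with $N=q^2+q+1\le n-1$. The prime number theorem gives $N=(1-o(1))n$. Apply Lemma~\ref{lem:code} to the lines of the plane of order $q$:
\[
\alpha_\CCS(n,m)\ge\alpha_\CCS(n,N+1)\ge\frac{N(q+1)}{n+N}=\big(\tfrac12-o(1)\big)\sqrt n .
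\]

For (b), we may assume that $m$ is large. Choose a prime $q$ with $\frac12\sqrt{m-1}\le q\le\sqrt{m-1}$. There are $q^{3D}\ge m^D\ge n$ polynomials over $\F_q$ of degree less than $3D$. Their graphs are $q$-element subsets of $\F_q^2$, and two of them meet in fewer than $3D$ points. Lemma~\ref{lem:code} gives the lower bound $nq/(3Dn+m)\ge q/(3D+1)$.

For (c), let $L=\lceil\log_2n\rceil$ and $a=\lfloor\sqrt{(m-1)/L}\rfloor$. If $a\le7$, then $h=O(1)$ and there is nothing to prove. Otherwise, draw $n$ independent uniform words of length $aL$ over an alphabet of size $a$. Two given words agree in at least $6L$ positions with probability at most
\[
\binom{aL}{6L}a^{-6L}\le(e/6)^{6L}<n^{-6}.
\]
So in some outcome no pair does. View each word as a set of (position, letter) pairs, in a ground set of size $a^2L\le m-1$. Lemma~\ref{lem:code} gives the lower bound $naL/(6Ln+m)\ge a/7=\Omega(\sqrt h)$.

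\subsection{Upper Bounds}
Theorem~\ref{thm:ub} gives the upper bounds in (a) and (b). It also gives (c) when $m$ is bounded, and when $n\le m^3$, since then $h\log h=\Theta(m)$.

For larger $n$ we use a packing parameter. Let $\kappa(N,m)$ be the minimum, over all families of $N$ nonnegative unit vectors in $\R^m$, of the largest inner product between two members. It is positive when $N>m$.

\begin{lemma}\label{lem:pack}
If $m\ge2$, $n\ge m^2$ and $N=\lfloor\sqrt n\rfloor+1$, then
\[
\frac1{\kappa(n,m-1)+m/n}\le\alpha_\CCS(n,m)\le2+\frac1{\kappa(N,m)} .
\]
\end{lemma}
\begin{proof}
The first inequality follows from Lemma~\ref{lem:code}. For the second, sort the agents by decreasing share. Let $I$ consist of the first $N-1$ agents, and let $T_I=\sum_{i\in I}B_{ii}$. Using $v_{ik}\le p_k$, $x_{ik}\le1$ and Cauchy--Schwarz,
\[
\sum_{i,j\in I}B_{ij}\ge\sum_k\frac1{p_k}\Big(\sum_{i\in I}v_{ik}x_{ik}\Big)^2\ge T_I^2 .
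\]
By~\eqref{eq:ccs}, the left side is at most $T_I+|I|^2/n\le T_I+1$. Hence $T_I<2$.

Let $r$ be the share of agent $N$, so that $T\le2+nr$. We may assume $r>0$. For $i\le N$, the vector $w_i=(\sqrt{v_{ik}x_{ik}})_k$ has $\|w_i\|^2\ge r$. For $i\ne j$, Cauchy--Schwarz gives $\langle w_i,w_j\rangle\le\sqrt{B_{ij}B_{ji}}\le1/n$. Normalizing these vectors shows that $\kappa(N,m)\le1/(nr)$, as required.
\end{proof}

We now use a theorem of Alon~\cite[Theorem~1.1]{Alon}. There is an absolute constant $c>0$ with the following property. Suppose a real $N\times N$ matrix has unit diagonal and off-diagonal entries of absolute value at most $\varepsilon$, where $N^{-1/2}\le\varepsilon<\frac14$. Then its rank is at least $c\log N/(\varepsilon^2\log(1/\varepsilon))$.

Let $m$ be large and $n>m^3$, so that $N>m^{3/2}$. Write $\kappa=\kappa(N,m)$. If $\kappa\ge\frac14$, Lemma~\ref{lem:pack} gives $\alpha_\CCS(n,m)\le6$. Otherwise, apply Alon's theorem to the Gram matrix of an optimal family, with $\varepsilon=\max(\kappa,N^{-1/2})$. If $\varepsilon=N^{-1/2}$, we would get $m\ge2cN$, which is false for large $m$. So $\varepsilon=\kappa$, and
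\[
\frac{\kappa^{-2}}{\log(1/\kappa)}\le\frac m{c\log N}=O(h).
\]
Thus $1/\kappa=O(\sqrt{h\log h})$, and Lemma~\ref{lem:pack} completes the proof of Theorem~\ref{thm:joint}.\qed

\section{Conclusion}
We have found the exact worst-case approximation factor of each of the three shares for every number of agents, and its order of growth in the number of items. For the cake-cutting share, a single bound in terms of the rank is asymptotically sharp in both parameters.

Two questions stand out. The first is the leading constant in $\alpha_\EF(\cdot,m)=\Theta(m^{3/4})$. The second is the factor $\sqrt{\log h}$ in Theorem~\ref{thm:joint}(c), which matters only when $n$ is superpolynomial in $m$. By Lemma~\ref{lem:pack}, this is essentially the problem of determining $\kappa$. The same logarithmic gap appears for nearly orthogonal vectors without sign restrictions~\cite{Alon,NNW}, and to our knowledge it is still open there.

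\end{document}
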